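\documentclass[12pt]{article}
\usepackage{indentfirst,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\title{The Multicolor Size Ramsey Number of Star Forests without Small Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size Ramsey number $\hat r(F_1,\ldots,F_q)$ is the least number of edges in a graph such that every $q$-coloring of its edges contains, for some $c$, a copy of $F_c$ in color $c$. Davoodi, Javadi, Kamranian and Raeisi conjectured an exact formula for this number when the $F_c$ are star forests, extending a two-color conjecture of Burr, Erd\H{o}s, Faudree, Rousseau and Schelp. We prove the formula for every number $q$ of colors, provided that each star has at least $\min\{q+1,40\}$ edges. We also prove it when the stars of one forest have more than $81(q+4)^2$ edges and the other forests are arbitrary. Neither result restricts the number of stars or the parities of their sizes.
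\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. We write $e(G)$, $\Delta(G)$ and $\nu(G)$ for the number of edges, the maximum degree and the matching number of $G$. For $A\subseteq V(G)$, the number of edges inside $A$ is $e(A)$, and the number of neighbors of $v$ in $A$ is $d_A(v)$. For a function $u$ on the vertices, $u(A)=\sum_{v\in A}u(v)$. We put $x^+=\max\{x,0\}$. Disjoint subgraphs are vertex-disjoint, and a {\it coloring} is an edge coloring with the colors $1,\ldots,q$, where $q\ge2$.

We write $G\to(F_1,\ldots,F_q)$ if every coloring of $G$ contains, for some $c$, a copy of $F_c$ in color $c$. The {\it size Ramsey number} $\hat r(F_1,\ldots,F_q)$, introduced in \cite{EFRS}, is the least number of edges of such a graph. Throughout the paper $F_1,\ldots,F_q$ are star forests,
$$F_c=K_{1,n_{c,1}}\cup\cdots\cup K_{1,n_{c,s_c}},\qquad n_{c,1}\ge\cdots\ge n_{c,s_c}\ge1,$$
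and $\mu_c=n_{c,s_c}$ is the number of edges in the smallest star of $F_c$. Let $s=\sum_c(s_c-1)$. For $0\le k\le s$ define
$$\ell_k=1+\max\Big\{\sum_{c=1}^q(n_{c,i_c+1}-1):\ 0\le i_c<s_c,\ \sum_{c=1}^q i_c=k\Big\},$$
and let $L=\ell_0+\cdots+\ell_s$.

The graph $K_{1,\ell_0}\cup\cdots\cup K_{1,\ell_s}$ shows that $\hat r(F_1,\ldots,F_q)\le L$. Indeed, suppose that its first $k$ components have supplied the first $i_c$ stars of $F_c$ in color $c$, where $\sum i_c=k$ and $i_c<s_c$ for all $c$. Then $K_{1,\ell_k}$ supplies the next star of some $F_c$. Hence some forest is completed.

In 1978, Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{BEFRS} showed that this bound is exact for two forests, each consisting of equal stars. They asked for the following extension, now also known as Erd\H{o}s Problem 561.

\begin{conjecture}{\rm\cite{BEFRS}}\label{con2}
If $q=2$, then $\hat r(F_1,F_2)=L$.
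\end{conjecture}

Gy\H{o}ri and Schelp confirmed it when the stars are large compared with their number.

\begin{theorem}{\rm\cite{GS}}\label{thmGS}
If $q=2$ and $\binom{\ell_k}{2}>\ell_k+\cdots+\ell_s$ for every $k$, then $\hat r(F_1,F_2)=L$.
\end{theorem}

Further cases were obtained by Davoodi, Javadi, Kamranian and Raeisi \cite{DJKR}, and You \cite{You} treated the case where one forest has two components. A complete proof of Conjecture~\ref{con2} has recently been reported in \cite{Jiang}. We do not use these results. Our subject is the version for any number of colors.

\begin{conjecture}{\rm\cite{DJKR}}\label{conq}
For every $q\ge 2$, $\hat r(F_1,\ldots,F_q)=L$.
\end{conjecture}

For $q\ge3$, the earlier results concern special shapes or parities. Zhang \cite{Zhang} settled the case where each forest consists of equal stars, and Fu, Luo and Ni \cite{FLN} studied the minimal graphs for such forests. It is noted in \cite{DJKR} that the methods there give the formula in four further cases:
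\begin{itemize}
\item every star has an odd number of edges;
\item all forests but one are matchings;
\item all forests but one are single stars;
\item all forests but one consist of equal odd stars, and the largest star of the remaining forest is odd.
\end{itemize}

Our main result needs only a lower bound on the sizes of the stars.

\begin{theorem}\label{main}
Let $q\ge2$. Then $\hat r(F_1,\ldots,F_q)=L$ in each of the following cases.

{\rm(1)} Every star of every $F_c$ has at least $\min\{q+1,40\}$ edges.

{\rm(2)} $\sum_{c=1}^q(\mu_c-1)\ge81(q+4)^2$.
\end{theorem}

The bound $40$ in (1) depends neither on the number of colors nor on the number of stars. For three colors, stars with at least four edges suffice. Condition (2) can be met by a single forest, and then the other $q-1$ forests are arbitrary. Slightly more general conditions appear in Propositions~\ref{few} and~\ref{many}. We have not optimized the constants, and we make no claim about Conjecture~\ref{conq} for the forests with small stars that these conditions leave out.

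The proof has some resemblance to the work of Yuan and Zhang \cite{YZ} on graphs without $k$ disjoint copies of $P_3=K_{1,2}$. They choose a configuration that is extremal for an edge count, remove part of the graph, and compare the edges lost with the drop in the conjectured formula. Their argument ends either with a vertex of full degree or with a dense isolated block. We treat all star sizes at once. At each step we remove a vertex of maximum degree or a dense piece, and show that its edges pay for the corresponding part of $L$. Inside a dense piece, the estimates come from a vertex set that is extremal for an edge count, in the manner of Lov\'asz \cite{Lovasz}. The removal of vertices of maximum degree and of maximum matchings was already used for star forests in \cite{DJKR}. Parity obstructions are located by means of a factorization theorem of Thomassen \cite{Thomassen}.

Section 2 contains the lemmas, and Section 3 contains the proof of Theorem~\ref{main}.

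\section{Several Lemmas}

For an integer $D\ge0$, let $N_D$ be the number of indices $k$ with $\ell_k>D$. Put $D_0=\sum_c(\mu_c-1)$. Since $\ell_0\ge\cdots\ge\ell_s=D_0+1$, we have
\begin{equation}\label{levels}
L=\sum_{D\ge0}N_D,\qquad N_0=N_1=\cdots=N_{D_0}=s+1,
\end{equation}
and the sequence $N_D$ is non-increasing.

\begin{lemma}\label{lemlevel}
Let $G\to(F_1,\ldots,F_q)$ and $N_D\ge1$. There are nonnegative integers $a_c$ and $i_c$ with $\sum a_c=D$ and $\sum i_c=N_D-1$ such that every coloring of $G$ contains, for some $c$, at least $i_c+1$ disjoint copies of $K_{1,a_c+1}$ in color $c$. If $D\ge D_0$, we may require $a_c\ge\mu_c-1$ for all $c$.
\end{lemma}

\begin{proof}
For $k=N_D-1$ we have $\ell_k>D$. So there are $i_c$ with sum $k$ and $\sum(n_{c,i_c+1}-1)\ge D$. Choose $0\le a_c\le n_{c,i_c+1}-1$ with sum $D$. If $D\ge D_0$, this can be done with $a_c\ge\mu_c-1$. The first $i_c+1$ stars of $F_c$ each contain $K_{1,a_c+1}$.
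\end{proof}

In constructing colorings we shall {\it mark} some vertices with colors. An edge with a marked end always receives the mark of one of its marked ends. Thus a star of color $c$ that contains a marked vertex contains a vertex marked $c$. Consequently, in a family of disjoint stars of color $c$, the number of stars containing a marked vertex is at most the number of vertices marked $c$.

\begin{lemma}\label{lemmark}
Let $m_1,\ldots,m_q$ be positive integers with $\sum1/m_c\le H$. Let $Q$ be a set of vertices, and let $i_1,\ldots,i_q$ be nonnegative integers with $\sum i_c\ge\lfloor H|Q|/(1+H)\rfloor$. Then there are a color $c^*$ and a marking of some vertices of $Q$ with the following properties. The color $c^*$ is not used, every other color $c$ is used at most $i_c$ times, and fewer than $(m_{c^*}+1)(i_{c^*}+1)$ vertices of $Q$ are unmarked.
\end{lemma}

\begin{proof}
Let $I=\sum i_c$. Suppose that $|Q|-I-1\ge m_c(i_c+1)$ for every $c$. Dividing by $m_c$ and summing gives $I+1\le H(|Q|-I-1)$. This means $I+1\le H|Q|/(1+H)$, contrary to the hypothesis. So $|Q|-I\le m_{c^*}(i_{c^*}+1)$ for some $c^*$. Mark $\min\{|Q|,I-i_{c^*}\}$ vertices with the other colors. At most $m_{c^*}(i_{c^*}+1)+i_{c^*}$ vertices remain unmarked.
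\end{proof}

For $d\ge1$, call a graph {\it $d$-good} if its maximum degree is at most $d$ and some matching covers all its vertices of degree $d$. Let $\tau_d(G)$ be the least number of vertices whose deletion makes $G$ $d$-good.

\begin{lemma}\label{lemnu}
Every graph $G$ satisfies $\nu(G)+\sum_{d\ge1}\tau_d(G)\le e(G)$.
\end{lemma}

\begin{proof}
We use induction on $e(G)$, the edgeless case being clear. Let $\Delta=\Delta(G)\ge1$, and let $M$ be a maximum matching. We have $\tau_d(G)=0$ for $d>\Delta$. For any vertex $v$, we have $\tau_d(G)\le\tau_d(G-v)+1$ and $\nu(G)\le\nu(G-v)+1$.

If $M$ covers all vertices of degree $\Delta$, then $\tau_\Delta(G)=0$; let $v$ be any such vertex. Otherwise let $v$ be an uncovered vertex of degree $\Delta$; then $\nu(G)=\nu(G-v)$. In both cases the left side for $G$ exceeds that for $G-v$ by at most $\Delta=e(G)-e(G-v)$.
\end{proof}

An {\it $(a_1,\ldots,a_q)$-decomposition} of a graph is a coloring in which color $c$ has maximum degree at most $a_c$. By Petersen's $2$-factor theorem \cite{Petersen}, such a coloring exists if all $a_c$ are even and the maximum degree is at most $\sum a_c$. For odd $a_c$ we use the following theorem, whose proof rests on the orientation theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}.

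\begin{theorem}{\rm\cite{Thomassen}}\label{thmT}
Let $k\ge3$ be odd. If every edge cut of odd size in a $3k$-regular multigraph has at least $3k-2$ edges, then the multigraph can be edge-decomposed into $k$ $3$-factors.
\end{theorem}

\begin{lemma}\label{lemdec}
Let $a_1,\ldots,a_q$ be nonnegative integers with sum $D$, at most $p$ of which equal $1$. Suppose that $\Delta(G)\le D$ and that $2e(A)\le(D-p-6)|A|$ for every $A\subseteq V(G)$. Then $G$ has an $(a_1,\ldots,a_q)$-decomposition.
\end{lemma}

\begin{proof}
We may assume that $G$ has a vertex, so $D\ge p+6$. Choose $j$ with $p\le j\le p+5$ and $D-j\equiv3\pmod 6$. Then $D-j=3k$ with $k$ odd and positive.

Let $3k\le d\le D$, and let $J$ be a spanning subgraph of $G$ with $\Delta(J)\le d$. Every nonempty vertex set $A$ satisfies
\begin{equation}\label{cut}
d|A|-2e_J(A)\ge d.
\end{equation}
For $|A|\ge d$ this follows from $2e_J(A)\le(d-1)|A|$. For $|A|<d$ it follows from $2e_J(A)\le|A|(|A|-1)$.

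Take two copies of $J$, and join the two copies of each vertex $v$ by $d-d_J(v)$ parallel edges. This gives a $d$-regular multigraph $J^*$. Consider a vertex set of odd size in $J^*$, formed by $A_1$ in the first copy and $A_2$ in the second. The symmetric difference $A$ of $A_1$ and $A_2$ is nonempty. Every edge of $J$ leaving $A$ leaves $A_1$ or $A_2$. So the number of edges of $J^*$ leaving our set is at least the number of edges of $J$ leaving $A$ plus $\sum_{v\in A}(d-d_J(v))$. This sum is the left side of (\ref{cut}). Hence
\begin{equation}\label{odd}
\mbox{at least $d$ edges leave every vertex set of odd size in $J^*$.}
\end{equation}
By (\ref{odd}) and Tutte's theorem, $J^*$ has a perfect matching. Its edges in the first copy form a matching of $J$ that covers all vertices of degree $d$.

Apply this for $d=D,D-1,\ldots,3k+1$, removing the edges of the matching each time. After $j$ matchings have been removed, the remaining graph $J$ has $\Delta(J)\le3k$. Form $J^*$ with $d=3k$. Since $3k$ is odd, its cuts of odd size are those determined by vertex sets of odd size. By (\ref{odd}) and Theorem~\ref{thmT}, $J^*$ splits into $k$ $3$-factors; for $k=1$ this is trivial.

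Thus $E(G)$ is partitioned into $j$ parts with degree bound $1$ and $k$ parts with degree bound $3$. Give one of the matchings to each color with $a_c=1$. The bounds of the remaining parts have the same sum as the remaining $a_c$. Each of these bounds is at most $3$, and each remaining odd $a_c$ is at least $3$. So there are enough parts to give one to each remaining color with $a_c$ odd. The unused capacity of every color is now even and nonnegative. These capacities add up to the sum of the bounds of the unused parts, and Petersen's theorem completes the coloring.
\end{proof}

The last lemma deals with a nearly regular graph in which each vertex $v$ carries an extra load $u(v)$.

\begin{lemma}\label{lemdense}
Let $C$ be a graph on $n$ vertices with maximum degree at most $\Delta$. Put $\delta(v)=\Delta-d_C(v)$, and suppose that $\sum_v\delta(v)\le Bn$. Let $u(v)$ be integers with $0\le u(v)\le2\delta(v)+B$. Let $f(D)$ be the least size of a set $X$ such that
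$$d_{C-X}(v)+u(v)\le D\qquad\mbox{for all }v\notin X.$$
Let $T$ be an integer with $1\le T\le\Delta/2$, and put $\pi=9T/(8\Delta)$. Then

{\rm(1)} $\displaystyle f(D)\le\Big(1-\frac{D-3B}{\Delta+D}\Big)n$ for every $D\ge0$;

{\rm(2)} $\displaystyle \sum_{D=T}^{\Delta-T-1}f(D)\le e(C)-Tn+3Bn$;

{\rm(3)} $\displaystyle \sum_{D=\Delta-T}^{\Delta}f(D)\le\Big((T+1)\pi+(2+\pi)B+\frac94\Big)n$.
\end{lemma}

\begin{proof}
Let $V=V(C)$, and put $\varphi_D(S)=D|S|-u(S)-e(S)$ for $S\subseteq V$. Note that $u(V)\le3Bn$.

(1) Let $S$ maximize $\varphi_D$. Removing or adding a single vertex shows that $d_S(v)+u(v)\le D$ for $v\in S$, and $d_S(v)+u(v)\ge D$ for $v\notin S$. The first inequality gives $f(D)\le n-|S|$. Summing the second gives $\Delta|S|\ge D(n-|S|)-3Bn$, and (1) follows.

(2) Let $V_1$ maximize $\varphi_T$, and let $V_2=V\setminus V_1$. Starting with $C[V_2]$, repeatedly delete a vertex $v$ for which the current degree plus $u(v)$ is largest, as long as this value exceeds $T$. Denote the value at the time of deletion by $h(v)$, and let $S$ be the set that remains. The successive values do not increase. Hence, for $D\ge T$,
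$$f(D)\le|V_1|+|\{v\in V_2\setminus S:\ h(v)>D\}|.$$
Summed over all $D\ge T$, the last term equals
\begin{align*}
\sum_{v\in V_2\setminus S}(h(v)-T)&=e(V_2)-e(S)+u(V_2\setminus S)-T|V_2\setminus S|\\
&=\varphi_T(S)-\varphi_T(V_2)\ \le\ \varphi_T(V_1)-\varphi_T(V_2).
\end{align*}
We also have $e(C)=e(V_2)+\Delta|V_1|-\delta(V_1)-e(V_1)$. Therefore
\begin{align*}
\sum_{D=T}^{\Delta-T-1}f(D)&\le(\Delta-2T)|V_1|+\varphi_T(V_1)-\varphi_T(V_2)\\
&=\Delta|V_1|-e(V_1)+e(V_2)-Tn+u(V_2)-u(V_1)\\
&=e(C)-Tn+\delta(V_1)+u(V_2)-u(V_1).
\end{align*}
Finally, $\delta(V_1)+u(V_2)\le2\delta(V)+Bn\le3Bn$.

(3) We adapt the usual random construction of a dominating set \cite{AS}. Put each vertex in a set $R$ independently with probability $\pi$. For a given $D$, the set consisting of $R$ and all $v$ with $d_C(v)-d_R(v)+u(v)>D$ satisfies the condition in the definition of $f(D)$.

Put $Y_v=d_R(v)+\pi\delta(v)$. The number of integers $D\ge\Delta-T$ with $d_C(v)-d_R(v)+u(v)>D$ is at most
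$$\big(T+\delta(v)+B-d_R(v)\big)^+\le B+(1+\pi)\delta(v)+(T-Y_v)^+.$$
The variable $Y_v$ has mean $9T/8$ and variance at most $9T/8$. Since $(x-T/8)^+\le2x^2/T$ for all real $x$, taking $x=9T/8-Y_v$ shows that $(T-Y_v)^+$ has expectation at most $9/4$. The set $R$ is counted for $T+1$ values of $D$ and has expected size $\pi n$. Summing and taking expectations proves (3).
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix a graph $G$ with $G\to(F_1,\ldots,F_q)$. We have to show that $e(G)\ge L$. We treat few colors and many colors separately, and then combine the two results.

\subsection{Few colors}

\begin{proposition}\label{few}
If $\mu_c\ge2$ for all $c$ and $\sum_c1/(\mu_c-1)\le1$, then $e(G)\ge L$.
\end{proposition}

\begin{proof}
Remove from $G$ the edges of matchings $M_1,\ldots,M_{q-1}$, each maximum in the graph that remains at that time. Let $G'$ be the resulting graph. Then $|M_i|\ge\nu(G')$ for every $i$.

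\medskip
{\bf Claim 1.} $\nu(G')\ge N_0$.

Suppose that $\nu(G')\le s$. By the Tutte--Berge formula \cite{LP}, there is a set $U$ such that
$$\nu(G')=|U|+\sum_j\lfloor|Q_j|/2\rfloor,$$
where the $Q_j$ are the vertex sets of the components of $G'-U$. Since $s=\sum(s_c-1)$, we can choose nonnegative integers $x_c$ and $i_{c,j}$ with
$$\sum_cx_c=|U|,\qquad\sum_ci_{c,j}=\lfloor|Q_j|/2\rfloor,\qquad x_c+\sum_ji_{c,j}\le s_c-1.$$
Color $G'$ as follows. Mark $x_c$ vertices of $U$ with color $c$. Apply Lemma~\ref{lemmark} to each $Q_j$, with $m_c=\mu_c-1$, $H=1$ and the numbers $i_{c,j}$. Give the resulting color $c^*$ to all edges between unmarked vertices of $Q_j$. The star $K_{1,\mu_c-1}$ has $m_c+1$ vertices, so $G'$ contains at most $x_c+\sum_ji_{c,j}\le s_c-1$ disjoint copies of it in color $c$.

Now give color $c$ to $M_c$, for each $c<q$. Each star in a copy of $F_c$ of color $c$ would have at most one edge outside $G'$. This would give $s_c$ disjoint copies of $K_{1,\mu_c-1}$ of color $c$ in $G'$. Hence there is no such copy of $F_c$ for any $c$, a contradiction.

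\medskip
{\bf Claim 2.} If $D\ge q$ and $d=D-q+1$, then $N_D\le\tau_d(G')$.

Suppose not, and take $a_c$ and $i_c$ from Lemma~\ref{lemlevel}. There is a set $X$ with $|X|\le N_D-1=\sum i_c$ such that $G'-X$ is $d$-good.

Start with the vector $(a_1,\ldots,a_q)$ and handle $M_1,\ldots,M_{q-1}$ in turn. Give the current matching to a color whose entry is odd, or, if there is none, to a color whose entry is positive. Then decrease that entry by one. The final vector has sum $d$ and at most one odd entry. If it has no odd entry, Petersen's theorem decomposes $G'-X$ according to this vector. If it has one, first give that color a matching of $G'-X$ covering all vertices of degree $d$, and apply Petersen's theorem to the rest.

We obtain an $(a_1,\ldots,a_q)$-decomposition of $G-X$. Mark all vertices of $X$, using color $c$ at most $i_c$ times. In the resulting coloring of $G$, there are at most $i_c$ disjoint copies of $K_{1,a_c+1}$ in color $c$, for every $c$. This contradicts Lemma~\ref{lemlevel}.

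\medskip
By (\ref{levels}), the two claims and Lemma~\ref{lemnu},
$$L\le qN_0+\sum_{D\ge q}N_D\le\sum_{i=1}^{q-1}|M_i|+\nu(G')+\sum_{d\ge1}\tau_d(G')\le e(G).$$
\end{proof}

\subsection{Many colors, or a large value of $D_0$}

Let $p$ be the number of colors $c$ with $\mu_c\le2$, and put
$$B=p+6,\qquad m_c=\max\{1,\mu_c-3B+1\},\qquad H=\max\Big\{1,\sum_c\frac1{m_c}\Big\}.$$

\begin{proposition}\label{many}
If $D_0\ge3B(27H+28)$, then $e(G)\ge L$.
\end{proposition}

\begin{proof}
We take $G$ apart in stages $D=D_1,D_1-1,\ldots,D_0$, where $D_1$ is an integer larger than $\Delta(G)$ and $\ell_0$. At any time, each vertex is {\it active}, lies in a {\it piece}, or belongs to a set $Z$ of deleted vertices. Initially all vertices are active. At the start of stage $D$, every active vertex has degree at most $D$ in $G-Z$. The stage has two steps.

{\bf Step 1.} As long as some set $C$ of active vertices satisfies $2e(C)>(D-B)|C|$, make $C$ a piece of {\it height} $D$. Its vertices cease to be active, but they stay in $G-Z$. For $v\in C$, let $w(v)$ be the number of neighbors of $v$ outside $C\cup Z$ at this moment, and put $u(v)=2w(v)+B$. Let $V_D$ be the set of active vertices at the end of this step.

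{\bf Step 2.} If $D>D_0$, then as long as some active vertex has degree $D$ in $G-Z$, move it to $Z$ and give it the {\it height} $h(v)=D$.

From now on $Z$ denotes the final set of deleted vertices. Charge to each $z\in Z$ the $h(z)$ edges that disappear when it is deleted. These edges are distinct and none lies inside a piece. Hence
\begin{equation}\label{edges}
e(G)\ge\sum_{z\in Z}h(z)+\sum_Ce(C),
\end{equation}
where the last sum is over all pieces.

Let $C$ be a piece of height $\Delta$ with $n$ vertices, and put $\delta(v)=\Delta-d_C(v)$. Then $w(v)\le\delta(v)$ and $\delta(C)=\Delta n-2e(C)<Bn$. So Lemma~\ref{lemdense} applies to $G[C]$. Moreover, the set $Q_C=\{v\in C:\ w(v)<3B\}$ has at least $2n/3$ vertices.

For $D\ge D_0$, the following pairs of subsets of $C$ are called {\it $D$-admissible}:
\begin{itemize}
\item every pair $(X,\emptyset)$ with $d_{C\setminus X}(v)+u(v)\le D$ for all $v\in C\setminus X$;
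\item the pair $(C\setminus Q_C,\,Q_C)$.
\end{itemize}
The {\it price} of a pair $(X,Q)$ is $|X|+\theta|Q|$, where $\theta=H/(1+H)$.

\medskip
{\bf Claim 1.} For every piece $C$ of height $\Delta$, one can choose a $\max\{D,D_0\}$-admissible pair for each $D=0,1,\ldots,\Delta$ so that the total price is at most $e(C)$.

Put
$$\eta=\frac{2}{3(1+H)},\qquad\beta=\max\Big\{\eta,\ \frac{D_0-3B}{\Delta+D_0}\Big\}.$$
The pair $(C\setminus Q_C,Q_C)$ has price $n-|Q_C|/(1+H)\le(1-\eta)n$. Together with Lemma~\ref{lemdense}(1), this shows that some $D_0$-admissible pair has price at most $(1-\beta)n$.

Since $H\ge1$ and $\Delta\ge D_0$, we have $\beta\le1/2$. By the hypothesis on $D_0$,
$$\beta^2\Delta\ge\eta\,\frac{(D_0-3B)\Delta}{\Delta+D_0}\ge\frac{D_0-3B}{3(1+H)}\ge27B.$$
Let $T=\lfloor4\beta\Delta/9\rfloor$ and $\pi=9T/(8\Delta)$. Then $1\le T\le\Delta/2$ and $\pi\le\beta/2\le1/4$. Also
$$T(\beta-\pi)\ge\frac{T\beta}2\ge\frac{2\beta^2\Delta}9-\frac14\ge6B-\frac14.$$
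For $D<T$ use the pair of price at most $(1-\beta)n$. For $T\le D\le\Delta$ use a pair $(X,\emptyset)$, where $X$ attains $f(D)$. By parts (2) and (3) of Lemma~\ref{lemdense}, the total price is at most
\begin{align*}
&T(1-\beta)n+e(C)-Tn+3Bn+\Big((T+1)\pi+(2+\pi)B+\frac94\Big)n\\
&\qquad=e(C)+\Big(-T(\beta-\pi)+\pi+(5+\pi)B+\frac94\Big)n\\
&\qquad\le e(C)+\frac{11-3B}{4}\,n\ \le\ e(C).
\end{align*}
This proves Claim 1.

\medskip
{\bf Claim 2.} Let $D\ge0$, and choose a $\max\{D,D_0\}$-admissible pair in every piece of height at least $D$. Then $N_D$ is at most the number of $z\in Z$ with $h(z)>D$ plus the sum of the prices of these pairs.

All pieces have height at least $D_0$, all vertices of $Z$ have height greater than $D_0$, and $N_D=N_{D_0}$ for $D\le D_0$. Also $N_D=0$ for $D>D_1$. So we may assume that $D_0\le D\le D_1$.

Let $X$ consist of the vertices $z\in Z$ with $h(z)>D$ and the first members of the chosen pairs. Let $Q$ be the union of the second members. We must show that $N_D\le|X|+\theta|Q|$.

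Let $G'$ be obtained from $G-X$ by removing all edges inside $Q$. Each vertex of $G'$ lies in $V_D$ or in a piece of height at least $D$. The vertices of $V_D$ have degree at most $D$ in $G'$. Let $v$ be a vertex of $G'$ in a piece $C$, and let $d'(v)$ be its number of $G'$-neighbors in $C$. It has at most $w(v)$ other neighbors in $G'$, because the vertices deleted before $C$ was formed belong to $X$. Furthermore,
\begin{equation}\label{load}
d'(v)+2w(v)\le D-B.
\end{equation}
For $v\notin Q$ this is the definition of admissibility. For $v\in Q$ it holds because $d'(v)=0$, $w(v)<3B$ and $D\ge D_0\ge7B$. In particular $\Delta(G')\le D$, and every vertex of $Q$ has degree at most $3B-1$ in $G'$.

By Step 1 and (\ref{load}), every $A\subseteq V(G')$ satisfies
$$2e_{G'}(A)\le2e(A\cap V_D)+\sum_{v\in A\setminus V_D}\big(d'(v)+2w(v)\big)\le(D-B)|A|.$$

Suppose that $N_D>|X|+\theta|Q|$, and take $a_c\ge\mu_c-1$ and $i_c$ from Lemma~\ref{lemlevel}. Then $\sum i_c\ge|X|+\lfloor\theta|Q|\rfloor$. At most $p$ of the $a_c$ equal $1$, so Lemma~\ref{lemdec} gives an $(a_1,\ldots,a_q)$-decomposition of $G'$.

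Mark all vertices of $X$, using color $c$ exactly $x_c\le i_c$ times. Apply Lemma~\ref{lemmark} to $Q$ with the numbers $i_c-x_c$, obtaining further marks and a color $c^*$. Give color $c^*$ to the edges between unmarked vertices of $Q$. All other edges with no marked end belong to $G'$, and we color them according to the decomposition.

Consider a copy of $K_{1,a_c+1}$ of color $c$ with no marked vertex. It is not contained in $G'$, so it has an edge inside $Q$. Hence $c=c^*$, and its center and at least one of its leaves lie in $Q$. At most $3B-1$ of its edges belong to $G'$, and $a_c+1\ge\mu_c$. So it contains at least $m_{c^*}+1$ unmarked vertices of $Q$. By Lemma~\ref{lemmark}, there are at most $i_{c^*}-x_{c^*}$ disjoint stars of this kind.

Exactly $x_{c^*}$ vertices are marked $c^*$, and at most $i_c$ vertices are marked $c$ for $c\ne c^*$. Thus, for every $c$, there are at most $i_c$ disjoint copies of $K_{1,a_c+1}$ in color $c$. This contradicts Lemma~\ref{lemlevel} and proves Claim 2.

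\medskip
Apply Claim 2 to the pairs from Claim 1, and sum over $D\ge0$. A vertex $z\in Z$ is counted $h(z)$ times. By (\ref{levels}) and (\ref{edges}),
$$L=\sum_{D\ge0}N_D\le\sum_{z\in Z}h(z)+\sum_Ce(C)\le e(G).$$
\end{proof}

\subsection{Completion of the proof}

Assume condition (1) of Theorem~\ref{main}. If $q\le39$, then $\mu_c-1\ge q$ for all $c$, and Proposition~\ref{few} applies. If $q\ge40$, then $\mu_c\ge40$ for all $c$. Hence $p=0$, $B=6$, $m_c\ge23$ and $H\le q/23$. Therefore
$$3B(27H+28)\le22q+504\le39q\le D_0,$$
and Proposition~\ref{many} applies.

Assume condition (2). We always have $B\le q+6$ and $H\le q$, so
$$3B(27H+28)\le81q^2+570q+504\le81(q+4)^2\le D_0,$$
and Proposition~\ref{many} applies again.

In every case $e(G)\ge L$. Together with the upper bound from Section 1, this gives $\hat r(F_1,\ldots,F_q)=L$. \hfill$\Box$

\end{document}
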